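\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\def\zz{{\bf Z}}
\def\ff{{\bf F}}
\def\qq{{\bf Q}}
\def\cc{{\bf C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Concordance Genus of Three Knots, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K10}
\maketitle

The {\it concordance genus} $g_c(K)$ of a knot $K\subset S^3$ is the smallest Seifert genus occurring in the concordance class of $K$. It lies between the 4--ball genus $g_4(K)$ and the Seifert genus $g_3(K)$. Everything below holds for both smooth and locally flat surfaces.

Livingston~\cite{liv1} found $g_c$ for all but three of the prime knots through ten crossings, and settled those three in~\cite{liv2}. This note gives a shorter proof of his results, which are the following.

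\vskip.1in
\noindent{\bf Proposition 1.} {\it The knots $8_{18}$ and $9_{40}$ both have $g_3=g_c=3$ and $g_4=1$.}

\vskip.1in
\noindent{\bf Proposition 2.} {\it The knot $10_{82}$ has $g_3=g_c=4$ and $g_4=1$. Nevertheless it is algebraically concordant to a knot of genus less than four. Up to mirror image, the first such knot in the table is $9_{42}$.}
\vskip.1in

In~\cite{liv2} the algebraic concordance comes from Levine's classification~\cite{le}, through calculations over $\qq_2$, $\qq_3$ and $\qq_7$. The equality $g_c(10_{82})=4$ rests on a case analysis of metabolizers, the factorization theorem of~\cite{kl} adapted to characters of order two, a twisted Alexander polynomial found by the methods of~\cite{hkl}, and a Galois group found by machine. We keep Livingston's choice of a character of order two on the 3--fold branched cover. A count of orders shows that the character exists, and three observations replace the rest.
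\begin{itemize}
\item Both $10_{82}$ and $9_{42}$ have unknotting number one. Their Blanchfield forms are therefore given by $1\times1$ matrices, and a metabolizer can be written down.
\item The factor $\delta=t^4-2t^3+t^2-2t+1$ of the Alexander polynomial has a simple root on the unit circle. It is enough to count the twisted multiplicity of this root modulo two, which Poincar\'e duality does directly.
\item For $10_{82}$ that multiplicity is zero. Since $\delta(-1)=7$, this can be checked at $t=-1$ modulo $7$, where it comes down to three $3\times3$ determinants.
\end{itemize}
For Proposition 1 we use the primes $3$ and $5$, as in~\cite{liv2}, but read the obstruction from a Goeritz matrix. No result of~\cite{liv2} is assumed, and no computer is needed.

\section{Basic polynomial and branched cover obstructions}

Write $\Lambda=\zz[t^{\pm1}]$, and write $\doteq$ for equality up to units. Let $X_K$ be the exterior of $K$ and $M_n(K)$ its $n$--fold cyclic branched cover. A {\it metabolizer} of a linking form on a finite group $H$ is a subgroup of order $\sqrt{|H|}$ on which the form vanishes. We use three classical facts.

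\begin{theorem}\label{classical} Let $n$ be prime.
\begin{enumerate}
\item {\rm(Fox--Milnor~\cite{fm})} If $K$ and $J$ are concordant, or only algebraically concordant, then $\Delta_K(t)\Delta_J(t)\doteq f(t)f(t^{-1})$ for some $f\in\zz[t]$.
\item {\rm(Fox~\cite{fo})} $|H_1(M_n(K))|=\prod_{z^n=1}|\Delta_K(z)|$.
\item {\rm(Casson--Gordon~\cite{cg})} Let $N$ be the $n$--fold cyclic cover of $S^3\times I$ branched along a concordance from $K$ to $J$. Then $H_1(N)$ is finite, and the kernel of $H_1(M_n(K))\oplus H_1(M_n(J))\to H_1(N)$ is a metabolizer for the difference of the two linking forms.
\end{enumerate}
\end{theorem}

The following data come from the tables~\cite{gi,ro}. Mirror images and orientations do not affect the three genera.
$$\begin{array}{c|l|l|c}
K&\text{braid}&\Delta_K&\text{letters}\\ \hline
8_{18}&(\sigma_1\sigma_2^{-1})^4&(t^2-t+1)^2(t^2-3t+1)&1,4\\
9_{40}&(\sigma_1\sigma_3\sigma_2^{-1})^3&(t^2-3t+1)^2(t^2-t+1)&1,6\\
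10_{82}&\sigma_1^4\sigma_2^{-1}\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-2}&(t^2-t+1)^2\,\delta&8\\
9_{42}&\sigma_1^3\sigma_2^{-1}\sigma_1^{-2}\sigma_3\sigma_2^{-1}\sigma_3&\delta&7
\end{array}$$
Inverting the letters in the positions listed in the last column gives, in turn,
$$\sigma_1\sigma_2^{-1},\qquad \sigma_3^2\sigma_2\sigma_1\sigma_2^{-1}\sigma_3^{-2}\sigma_2\sigma_3,\qquad \sigma_1^3\sigma_2^{-1}\sigma_1^{-2},\qquad \sigma_1^3\sigma_2^{-1}\sigma_1^{-2}\sigma_2\sigma_3^{-1}\sigma_2^{-1}.$$
Each of these destabilizes to the unknot.

The roots of $\delta$ are the solutions of $t+t^{-1}=1\pm\sqrt2$. Two are real and irrational, and two, $\omega$ and $\overline\omega$, lie on the unit circle. Since $\omega+\overline\omega$ is irrational, $\delta$ is irreducible. In particular $\omega$ has a conjugate off the circle, so it is not a root of unity.

Let $K$ be one of the first three knots. Then $\Delta_K=d^2e$, where $d$ and $e$ are distinct irreducible symmetric polynomials and $d$ is quadratic. Seifert's algorithm on the braid gives a surface of genus $\frac12\deg\Delta_K$, so $g_3(K)$ is as stated. One crossing change, or two of opposite signs, unknots $K$, so $g_4(K)\le1$. Equality holds because $e$ has odd exponent, so that $K$ is not slice. Finally, Theorem~\ref{classical}(1) and unique factorization give the following.

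\begin{corollary}\label{shape} If $J$ is concordant to such a $K$ and $g_3(J)<g_3(K)$, then $\Delta_J\doteq e(t)h(t)h(t^{-1})$, where $h\in\zz[t]$ has degree at most one, $h(0)\neq0$ and $h(1)=\pm1$.
\end{corollary}

A root of $h$, if there is one, is rational. It is not $\pm1$, because $h(\pm1)$ is odd.

\section{Applications of the linking form: examples}

The first step is the standard reduction of a Seifert matrix along an isotropic eigenvector; compare~\cite{le}.

\begin{lemma}\label{link} Let $K$ be $8_{18}$ or $9_{40}$, and let $p$ be a prime not dividing $e(-1)$. If $g_c(K)\le2$, then the $p$--primary part of the linking form on $H_1(M_2(K))$ has a metabolizer.
\end{lemma}

\begin{proof} Take $J$ as in Corollary~\ref{shape}. A stably metabolic linking form is metabolic, so by Theorem~\ref{classical}(3) it suffices to prove the conclusion for $J$. If $h$ is constant, the $p$--primary part of $H_1(M_2(J))$ is zero.

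Otherwise let $r$ be the root of $h$ and let $V$ be a $4\times4$ Seifert matrix for $J$. Choose a primitive vector $v$ with $Vv=rV^tv$. Since $r\ne1$, we have $v^tVv=0$. Extend $v$ to a basis whose first three members span the kernel of $x\mapsto x^tVv$. In this basis
$$V=\begin{pmatrix}0&0&k\\0&V_0&*\\rk&*&*\end{pmatrix},$$
with $V_0$ of size two. The corner entries account for the roots $r^{\pm1}$ of $\Delta_J$, so $\det(V_0-tV_0^t)=\pm e(t)$. Hence $V_0+V_0^t$ is invertible over $\zz_{(p)}$ and splits off from $V+V^t$. The $p$--primary linking form is then presented by a matrix $\left(\begin{smallmatrix}0&m\\m&*\end{smallmatrix}\right)$, and the second basis vector generates a metabolizer.
\end{proof}

The linking form on $H_1(M_2(K))$ is $\pm x^tG^{-1}y$ on the cokernel of a Goeritz matrix $G$; see~\cite{gl}. The checkerboard graphs of the two closed braids are a wheel with four spokes and a triangular bipyramid. They give
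$$G_{8_{18}}=\begin{pmatrix}3&-1&0&-1\\-1&3&-1&0\\0&-1&3&-1\\-1&0&-1&3\end{pmatrix},\qquad
G_{9_{40}}=\begin{pmatrix}4&-1&-1&-1\\-1&4&-1&-1\\-1&-1&4&-1\\-1&-1&-1&3\end{pmatrix}.$$

\begin{example}{\boldmath $g_c(8_{18})=3$.}
The cokernel has order $45$, and $e(-1)=5$. The vectors $(1,0,-1,0)$ and $(0,1,0,-1)$ are eigenvectors with eigenvalue $3$, so they represent classes killed by $3$. The self-linking of a combination of them is $\pm(2x^2+2y^2)/3$, which vanishes only when $x\equiv y\equiv0 \pmod 3$. Thus they span the 3--primary part, and that part has no metabolizer. Apply Lemma~\ref{link} with $p=3$.
\end{example}

\begin{example}{\boldmath $g_c(9_{40})=3$.}
The cokernel has order $75$, and $e(-1)=3$. The vectors $(1,-1,0,0)$ and $(1,1,-2,0)$ are eigenvectors with eigenvalue $5$. The self-linking is now $\pm(2x^2+6y^2)/5$, which vanishes only when $x\equiv y\equiv 0\pmod 5$. As before, Lemma~\ref{link} applies, with $p=5$. This completes the proof of Proposition 1.
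\end{example}

\section{The knot $10_{82}$: algebraic concordance}

In this section only, Alexander polynomials and their factors are normalized to be invariant under $t\mapsto t^{-1}$. We need two facts about the Blanchfield form.
\begin{itemize}
\item If $K$ has unknotting number one, its Alexander module is $\Lambda/(\Delta_K)$ and its Blanchfield form is $\pm\overline xx'/\Delta_K$. This is due to Fogel, Murakami and Rickard; see~\cite[Theorem 1.1]{bf}. Taking the mirror image changes the sign.
\item Two knots are algebraically concordant if and only if the difference of their Blanchfield forms has a submodule equal to its own orthogonal complement (Kearton~\cite{ke}).
\end{itemize}

\begin{theorem}\label{alg} The knot $10_{82}$ is algebraically concordant to $9_{42}$ or its mirror image, and to no earlier knot in the table.
\end{theorem}

\begin{proof} Put $d=t-1+t^{-1}$. For one choice of mirror image, the difference of the two forms is
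$$\pm\Big(\frac{\overline xx'}{d^2\delta}-\frac{\overline yy'}{\delta}\Big)\qquad\text{on}\qquad \Lambda/(d^2\delta)\oplus\Lambda/(\delta).$$
The element $(x,y)$ is orthogonal to $(d,1)$ exactly when $x=d(y+k\delta)$ for some $k\in\Lambda$, that is, exactly when $(x,y)$ is a multiple of $(d,1)$. So the submodule generated by $(d,1)$ is its own orthogonal complement.

By Theorem~\ref{classical}(1), a knot algebraically concordant to $10_{82}$ has Alexander polynomial divisible by $\delta$ and determinant $7$ times a square. Before $9_{42}$ in~\cite{ro}, only $5_2$ and $7_1$ have such a determinant. Their polynomials are $2t^2-3t+2$ and $(t^7+1)/(t+1)$, and $\delta$ divides neither.
\end{proof}

Seifert's algorithm on the braid shows that $g_3(9_{42})\le3$, as Proposition 2 requires.

\section{Twisted cohomology and a parity obstruction}

The following theorem is all that remains of Proposition 2.

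\begin{theorem}\label{main} No knot of genus at most three is concordant to $10_{82}$.
\end{theorem}

\subsection{Parity}

Let $W$ be the exterior of a concordance from $K$ to $J$. In the locally flat case too, $W$ is a compact manifold~\cite{fq}, and so has finite homotopy type~\cite{we}. Its boundary is $X_K\cup X_J$, glued along a torus on which we fix a base point and a meridian $\mu$. Let $\phi\colon\pi_1(W)\to\zz$ be the abelianization, with $\phi(\mu)=1$. Let $\zeta$ denote a primitive cube root of unity, and let $P$ be the permutation matrix of $v_0\mapsto v_1\mapsto v_2\mapsto v_0$.

\begin{definition} A representation $\alpha$ of $\pi_1(W)$, or of a knot group, is {\it admissible} if $\alpha(g)=D(g)P^{\phi(g)}$, where each $D(g)$ is diagonal with entries that are $2^k$--th roots of unity for a fixed $k$, and $D(\mu)=I$.
\end{definition}

Let $R$ be the localization of $\cc[t^{\pm1}]$ at $(t-\omega)$. It is a discrete valuation ring. Since $|\omega|=1$, it is preserved by the involution that conjugates coefficients and inverts $t$. Given an admissible $\alpha$, let $E$ be $R^3$ with $g$ acting by $t^{\phi(g)}\alpha(g)$. For a subspace or pair $Y$ in $W$, put
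$$\ell(Y)=\sum_i(-1)^i\operatorname{length}_RH^i(Y;E).$$

We will use the following remark three times. It holds because the rank of a matrix cannot increase under a ring homomorphism.

\vskip.1in
\noindent{\bf Specialization.} {\it If a finite free complex over a domain becomes acyclic under some homomorphism to a field, then it is acyclic over the field of fractions.}
\vskip.1in

The next theorem is a local form of the twisted Fox--Milnor condition of Kirk and Livingston~\cite{kl}. The finiteness argument goes back to~\cite{cg} (see also~\cite{fp}), and the duality argument to Milnor~\cite{mi}.

\begin{theorem}\label{parity} For every admissible representation of $\pi_1(W)$, the numbers $\ell(X_K)$ and $\ell(X_J)$ are defined and have the same parity.
\end{theorem}

\begin{proof} Let $Y$ be $W$, $X_K$ or $X_J$, so that $H_*(Y,\mu;\zz)=0$. The twisted cochain complex of $(Y,\mu)$ is defined over $\zz[\xi][t^{\pm1}]$, where $\xi$ is a primitive $2^k$--th root of unity. Map this ring to $\ff_4[t^{\pm1}]$ by $\xi\mapsto1$. Each $D(g)$ becomes $I$ and $P$ becomes diagonalizable, so the complex splits into three summands, with $g$ acting on the $j$--th by $(\zeta^jt)^{\phi(g)}$. Setting $t=\zeta^{-j}$ turns the $j$--th summand into the untwisted complex of $(Y,\mu)$, which is acyclic. By specialization, the three summands are acyclic over $\ff_4(t)$. By specialization again, the original complex is acyclic over $\cc(t)$.

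Since $\det(I-tP)=1-t^3$ is a unit of $R$, the circle $\mu$ and the boundary torus have no cohomology with coefficients in $E$. Hence $H^*(Y;E)$ has finite length, and $\ell(\partial W)=\ell(X_K)+\ell(X_J)$.

Because $\alpha$ is unitary, the dual $E^*$ is $E$ with its scalars twisted by the involution. Poincar\'e duality and universal coefficients now show that the modules
$$H^i(W,\partial W;E),\qquad H_{4-i}(W;E),\qquad H^{5-i}(W;E^*),\qquad H^{5-i}(W;E)$$
all have the same length. So $\ell(W,\partial W)=-\ell(W)$, and the sequence of the pair gives $\ell(\partial W)=2\ell(W)$.
\end{proof}

\subsection{Homology of covers}

From now on $K=10_{82}$. Suppose that $W$ is the exterior of a concordance from $K$ to a knot $J$ with $g_3(J)\le3$. By Corollary~\ref{shape}, $\Delta_J\doteq\delta(t)h(t)h(t^{-1})$ with $h=h_0+h_1t$.

\begin{lemma}\label{exists} There is an admissible representation of $\pi_1(W)$ that restricts to $g\mapsto P^{\phi(g)}$ on $\pi_1(X_J)$, and whose restriction to $\pi_1(X_K)$ is induced from a character of $H_1(M_3(K))$ of order two.
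\end{lemma}

\begin{proof} We have $|\delta(\zeta)|=|\zeta^2-\zeta+1|=2$. The integer $m=|h(\zeta)|^2=h_0^2-h_0h_1+h_1^2$ is odd, since $h_0+h_1=\pm1$. By Theorem~\ref{classical}(2), the groups $H_1(M_3(K))$ and $H_1(M_3(J))$ have orders $64$ and $4m^2$. By Theorem~\ref{classical}(3), the image of their sum in $H_1(N)$ has order $16m$. As $16$ does not divide $4m^2$, the image of $H_1(M_3(K))$ in
$$B=H_1(N)/\operatorname{im}H_1(M_3(J))$$
has even order. Choose a character of order two on that image, and extend it to a character of $B$ of $2$--power order.

This character pulls back to a character $\chi$ of $\phi^{-1}(3\zz)\subset\pi_1(W)$ with $\chi(\mu^3)=1$. Induce $\chi$ to $\pi_1(W)$, using the basis $v_i=\mu^i\otimes1$. The nonzero entries of the matrix of $g$ are the numbers $\chi(\mu^{-j}g\mu^i)$ with $j\equiv i+\phi(g)\pmod 3$. They all equal $1$ when $g\in\pi_1(X_J)$.
\end{proof}

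\subsection{The calculation for $10_{82}$}

\begin{lemma}\label{calc} If $\alpha$ is induced from a character of $H_1(M_3(K))$ of order two, then $H^*(X_K;E)=0$.
\end{lemma}

\begin{proof} {\it The group.} By the braid relation,
$$\sigma_1^4\sigma_2^{-1}\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-2}
=\sigma_1^4(\sigma_2^{-1}\sigma_1^2\sigma_2)\sigma_1^{-1}\sigma_2^{-3}
=(\sigma_1^5\sigma_2^2)(\sigma_2^3\sigma_1^2)^{-1}.$$
Label the three strands by meridians $x,y,z$, and take $\mu=z$. A positive crossing replaces adjacent labels $(g,g')$ by $(gg'g^{-1},g)$. It preserves their product, and a full twist conjugates both labels by that product. Put $u=(xy)^2x(xy)^{-2}$ and $w=(yz)y(yz)^{-1}$. After $\sigma_1^5\sigma_2^2$ the two outer labels are $xyu^{-1}$ and $uzu^{-1}$. After $\sigma_2^3\sigma_1^2$ they are $(xyzw^{-1})x(xyzw^{-1})^{-1}$ and $w$. Equating these, we see that $\pi_1(X_K)$ has generators $x,y,z,u,w$ and relations
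\begin{equation}\label{rels}
u(xy)^2=(xy)^2x,\qquad wyz=yzy,\qquad wu=uz,\qquad xyzw^{-1}=uzw^{-1}x.
\end{equation}

{\it The representation.} The matrices
$$a=\begin{pmatrix}0&0&1\\1&0&0\\0&-1&0\end{pmatrix},\qquad
b=\begin{pmatrix}0&0&-1\\1&0&0\\0&1&0\end{pmatrix},\qquad
c=-P=\begin{pmatrix}0&0&-1\\-1&0&0\\0&-1&0\end{pmatrix}$$
satisfy $ab=bc=ca$. Call this product $q$; then $qa=bq$ and $qb=cq$. It follows that $x\mapsto a$, $y\mapsto b$ and $z,u,w\mapsto c$ respects~\eqref{rels}. (The representation factors through the trefoil group, which is known to be a quotient of $\pi_1(X_K)$; see~\cite{ks}.) Multiplying by $(-1)^{\phi}$ gives a nonabelian admissible representation with entries $0,\pm1$. It is induced from a character of $H_1(M_3(K))$ of order two, namely the action of $\phi^{-1}(3\zz)$ on $v_0$.

The Alexander module is $\Lambda/(\Delta_K)$, so $H_1(M_3(K);\ff_2)=\Lambda/(2,t^2+t+1)=\ff_4$. The deck group permutes the three characters of order two transitively, so they induce equivalent representations. We may therefore take $\alpha$ to be the one just constructed.

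{\it Reduction modulo $7$.} Since $\delta(-1)=7$, there is a homomorphism $\zz[\omega]\to\ff_7$ with $\omega\mapsto-1$. Under it, $\omega^{\phi}\alpha$ becomes the action on $\ff_7^3$ by $a,b,c$. It suffices to prove that $H^*(X_K;\ff_7^3)=0$. Indeed, specialization then shows that the cohomology vanishes with coefficients in $E/(t-\omega)E$, and Nakayama's lemma gives the result for $E$.

Put $F=1-c+q$. Then
$$1-c=\begin{pmatrix}1&0&1\\1&1&0\\0&1&1\end{pmatrix},\qquad F=\begin{pmatrix}1&1&1\\1&1&-1\\-1&1&1\end{pmatrix}$$
have determinants $2$ and $4$, so both are invertible modulo $7$. Because $1-c$ is invertible, $H^0=0$, and every class in $H^1$ is represented by a cocycle, $f(gg')=f(g)+gf(g')$, with $f(z)=0$. As $X_K$ is homotopy equivalent to a 2--complex of Euler characteristic zero, we need only show that such an $f$ vanishes.

{\it The cocycle equations.} Put $s=f(xy)=f(x)+af(y)$ and $v=f(u)+(q-c)f(w)$. The four relations~\eqref{rels} give, in order,
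\begin{align*}
f(u)&=(1-c)(1+q)s+q^2f(x), & f(w)&=Ff(y),\\
f(w)&=(1-c)f(u), & cf(x)&=s-v.
\end{align*}
Substitute the fourth equation into the first and use $q^2c^{-1}=cq$, to get
\begin{equation}\label{Fs} Fs=f(u)+cqv.\end{equation}
Next, $qf(y)=c\,(s-f(x))=qs-Fs+v$. With~\eqref{Fs} this becomes
$$f(y)=s-bv+(1-a^{-1})f(w).$$
Multiply by $F$. Using the second equation, \eqref{Fs}, and $cq-Fb=-(1-c)b$, we obtain
$$f(w)=f(u)-(1-c)bv+F(1-a^{-1})f(w).$$
By the third equation, this says that $Lf(u)=0$, where
\begin{align*}
L&=c-(1-c)b\,\big[1+(q-c)(1-c)\big]+F(1-a^{-1})(1-c)\\
&=c-\begin{pmatrix}1&-1&0\\2&1&1\\3&2&1\end{pmatrix}+\begin{pmatrix}0&2&2\\2&0&2\\0&4&0\end{pmatrix}
=\begin{pmatrix}-1&3&1\\-1&-1&1\\-3&1&-1\end{pmatrix}.
\end{align*}
Since $\det L=-16$ is prime to $7$, we have $f(u)=0$. Then $f(w)=v=0$, and $s=0$ by~\eqref{Fs}. Finally $f(x)=f(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}] Take the representation of Lemma~\ref{exists}. By Lemma~\ref{calc}, $\ell(X_K)=0$.

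Over $X_J$, the module $E$ is the sum of three copies of $R$, with $g$ acting on the $j$--th by $(\zeta^jt)^{\phi(g)}$. Since $\omega^3\neq1$, only the Alexander module contributes to the cohomology, and $\ell(X_J)$ is the order of vanishing of
$$\Delta_J(t)\,\Delta_J(\zeta t)\,\Delta_J(\zeta^2t)$$
at $t=\omega$. The only roots of $\Delta_J$ on the unit circle are the simple roots $\omega$ and $\overline\omega$. Neither equals $\zeta\omega$ or $\zeta^2\omega$, because $\omega$ is not a root of unity. Hence $\ell(X_J)=1$, contradicting Theorem~\ref{parity}.
\end{proof}

\begin{remark} Here are two checks on the formula for $L$; neither is used in the proof. With $a=b=c=t$, it gives $FL\doteq(t^2-t+1)^2\delta=\Delta_K$. With $a,b,c$ replaced by $-ta,-tb,-tc$, it gives $\det L\doteq(T-1)^2(T^4-6T^2+1)$, where $T=t^3$. This agrees with the twisted polynomial reported in~\cite{liv2}.
\end{remark}

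\section{Problems}

\subsection{Other knots} Kearney~\cite{kea} listed nineteen knots of eleven crossings whose concordance genus she could not determine. Which of them can be treated by following a single root on the unit circle through a metabelian representation?

\subsection{Torsion} Livingston~\cite{liv2} asks whether the algebraically slice sum of $10_{82}$ and $9_{42}$ has finite order in the concordance group. The twisted signature jumps of~\cite{bcp} attach an integer to each root on the unit circle, where we have used only a parity. Do they decide the question when combined with the count in Lemma~\ref{exists}?

\begin{thebibliography}{99}

\bibitem{bcp} M. Borodzik, A. Conway and W. Politarczyk, {\it Twisted Blanchfield pairings and twisted signatures II: Relation to Casson--Gordon invariants}, arXiv:1809.08791.

\bibitem{bf} M. Borodzik and S. Friedl, {\it The unknotting number and classical invariants I}, Algebr. Geom. Topol. 15 (2015), 85--135.

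\bibitem{cg} A. Casson and C. McA. Gordon, {\it Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 181--199.

\bibitem{fo} R. Fox, {\it Free differential calculus III}, Ann. of Math. 64 (1956), 407--419.

\bibitem{fm} R. Fox and J. Milnor, {\it Singularities of 2--spheres in 4--space and cobordism of knots}, Osaka J. Math. 3 (1966), 257--267.

\bibitem{fq} M. Freedman and F. Quinn, {\it Topology of 4--manifolds}, Princeton Univ. Press, 1990.

\bibitem{fp} S. Friedl and M. Powell, {\it An injectivity theorem for Casson--Gordon type representations relating to the concordance of knots and links}, Bull. Korean Math. Soc. 49 (2012), 395--409.

\bibitem{gi} T. Gittings, {\it Minimum braids: a complete invariant of knots and links}, arXiv:math/0401051.

\bibitem{gl} C. McA. Gordon and R. Litherland, {\it On the signature of a link}, Invent. Math. 47 (1978), 53--69.

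\bibitem{hkl} C. Herald, P. Kirk and C. Livingston, {\it Metabelian representations, twisted Alexander polynomials, knot slicing, and mutation}, Math. Z. 265 (2010), 925--949.

\bibitem{kea} M. K. Kearney, {\it The concordance genus of 11--crossing knots}, arXiv:1208.5059.

\bibitem{ke} C. Kearton, {\it Cobordism of knots and Blanchfield duality}, J. London Math. Soc. (2) 10 (1975), 406--408.

\bibitem{kl} P. Kirk and C. Livingston, {\it Twisted Alexander invariants, Reidemeister torsion, and Casson--Gordon invariants}, Topology 38 (1999), 635--661.

\bibitem{ks} T. Kitano and M. Suzuki, {\it A partial order in the knot table}, Experiment. Math. 14 (2005), 385--390.

\bibitem{le} J. Levine, {\it Invariants of knot cobordism}, Invent. Math. 8 (1969), 98--110.

\bibitem{liv1} C. Livingston, {\it The concordance genus of knots}, Algebr. Geom. Topol. 4 (2004), 1--22.

\bibitem{liv2} C. Livingston, {\it The concordance genus of a knot, II}, Algebr. Geom. Topol. 9 (2009), 167--185; arXiv:0807.0765.

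\bibitem{mi} J. Milnor, {\it A duality theorem for Reidemeister torsion}, Ann. of Math. 76 (1962), 137--147.

\bibitem{ro} D. Rolfsen, {\it Knots and links}, Publish or Perish, 1976.

\bibitem{we} J. West, {\it Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk}, Ann. of Math. 106 (1977), 1--18.

\end{thebibliography}
\end{document}
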